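\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\grad}{grad}
\newenvironment{question}[1]{\trivlist\item[\hskip\labelsep{\bf Question #1.}]}{\endtrivlist}

\begin{document}

\title{Non-splitting, link stability and rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one Euler characteristic decides the Whitney equisingularity of a
family of isolated singularities, in any dimension and codimension, if the
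singular locus of the projectivized tangent cones is of abelian type, for
instance a curve without rational components. Under such a hypothesis,
non-splitting implies link stability and the invariance of the Milnor fibration,
and $\mu$-constant implies $\mu^*$-constant. The same proof characterizes the
atypical values of a class of polynomials with non-isolated singularities at
infinity.
\end{abstract}
\maketitle

\section{Introduction}

Let $(X,0)\subset(\C^m\times\C,0)$ be a reduced analytic germ of pure dimension
$n+1\ge2$ which contains the axis $T:=0\times\C$. We write $(x,t)$ for the
coordinates. We call $X$ a {\em family of isolated singularities} if
$X^\circ:=X\setminus T$ is smooth and $t$ is a submersion on it. Let
$\BB\subset\C^m$ be a small closed ball with center $0$. For $|t|$ much smaller
than its radius, set $X_t:=\{x\in\BB\mid (x,t)\in X\}$ and
$$\kappa(X):=(-1)^n\bigl(\chi(X_t)-1\bigr)\qquad (t\ne0).$$
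For hypersurfaces, $\kappa(X)$ is the drop of the Milnor number at the origin.

Let $E\subset\PP^{m-1}\times T$ be the exceptional divisor of the blow-up of $X$
along $T$, with its scheme structure. Denote by $Z(X)\subset\PP^{m-1}$ the set of
points of $E$ over $t=0$ at which $E\to T$ is not a smooth morphism. For an
equimultiple family of hypersurfaces, $Z(X)$ is the singular locus of the
projectivized tangent cone of $X_0$, multiple components included.

\subsection{Definition} (cf. \cite{JT})
A function $f:(X,0)\to(\C,0)$ vanishing on $T$ {\em does not split} if $(f,t)$ is
a submersion on $X^\circ$. The family $X$ has {\em link stability} if $\BB$ can
be chosen so that, for all small $t$, the set $X_t$ is homeomorphic to the cone
over $X_t\cap\partial\BB$ by a radius preserving homeomorphism.

\subsection{Definition}
A projective algebraic set $Z$ is {\em of abelian type} if the normalization of
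each irreducible closed subvariety of $Z$ has a finite morphism to an abelian
variety.

\smallskip
Finite sets are of abelian type. A curve is of abelian type if and only if none
of its components is rational. Varieties which are finite over an abelian variety
give examples in every dimension. The property passes to closed subsets.

We are concerned with two questions.

\begin{question}{A}
If $f$ does not split, when does $X$ have link stability, and when is the Milnor
fibration of $f_t:=f|X_t$ constant?
\end{question}
\begin{question}{B}
When is a $\mu$-constant family of hypersurfaces Whitney equisingular?
\end{question}

Jiang and Tib\u ar \cite{JT} conjectured that non-splitting makes the Milnor
fibration homotopically constant. They proved it for irreducible $X_t$ of
dimension $\ne3$, {\em assuming} link stability. If $X=\C^m\times\C$, then
non-splitting means that $\mu$ is constant, and the topological type is constant
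by L\^e and Ramanujam \cite{LR} for $m\ne3$ and by \cite{OA} for $m=3$. These
theorems do not provide a Milnor radius independent of $t$. As Fern\'andez de
Bobadilla and Pe\l ka explain in \cite{FP}, this is the obstacle to comparing the
links as contact manifolds.

Teissier \cite{T1} conjectured that the answer to Question B is ``always'', and
Brian\c con and Speder \cite{BS1} found a counterexample. The known general
criteria for Whitney equisingularity use a sequence of invariants of generic
plane sections \cite{T1,BS2,LT}. One part of Teissier's conjecture does hold
without restriction: $\mu$-constant families are equimultiple \cite{FP}. See
\cite{PT} for earlier results on equimultiplicity under hypotheses on the
singular locus of the tangent cone.

We show that if $Z(X)$ is of abelian type, then $\kappa(X)\ge0$, and that the
equality $\kappa(X)=0$, Whitney equisingularity and link stability are all
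equivalent (Theorem \ref{main}). No normality, complete intersection or
non-degeneracy assumption is made. If $Z(f^{-1}(0))$ is of abelian type too, then
non-splitting alone implies link stability and the differentiable invariance of
the Milnor fibration, dimension $3$ included (Theorem \ref{pairs}). In
particular Teissier's conjecture is true whenever the singular locus of the
projectivized tangent cone of $f_0$ is of abelian type, whatever the higher order
terms are (Theorem \ref{teissier}). Thus {\em a $\mu$-constant family of surfaces
in $\C^3$ is Whitney equisingular unless its projectivized tangent cone has a
multiple rational component.} The exception does occur, for a line and for a
conic (\S\ref{examples}). We do not settle the two questions in general, see
Remark \ref{open}.

The proof applies equally at infinity (Theorem \ref{infinity}). There it extends
the theorem of H\`a and L\^e \cite{HL}, Parusi\'nski \cite{P1} and Siersma and
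Tib\u ar \cite{ST} on isolated singularities at infinity.

The use of characteristic cycles to express regularity conditions comes from
\cite{BMM} and \cite{P2}, and the inequality $\chi\ge0$ for perverse sheaves on
abelian varieties is due to Franecki and Kapranov \cite{FK}. That inequality is
not strict: it says nothing about the constant sheaf on an elliptic curve. The
new point here is that vanishing cycles on the exceptional divisor can be twisted
by an irrational power of its normal bundle without changing their support or
their Euler characteristic, and that the twist makes the inequality strict.

\section{Twisted vanishing cycles}

\subsection{}\label{facts}
Sheaves have complex coefficients. A perverse sheaf $F$ on a complex manifold $M$
has an Euler function $\chi_F(p):=\chi(F_p)$ and a characteristic cycle
$\CC(F)=\sum n_W[T^*_WM]$, where $T^*_WM$ is the conormal variety of the
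irreducible subvariety $W$. We denote by $\phi_h$ the vanishing cycle functor of
a holomorphic function $h$, shifted so as to preserve perversity (it is the
identity if $h\equiv0$). It commutes with proper direct images and smooth inverse
images. We use the following known facts.

\begin{itemize}
\item[(F1)] The $n_W$ are positive, and $\CC(F)$ depends only on $\chi_F$, and
does so linearly. If $\CC(F)$ is a multiple of the zero section, then $F$ is a
shifted local system. For a constructible function $\alpha$ on a compact $M$, the
Euler integral $\int\alpha\,d\chi$ is the intersection number of $\CC(\alpha)$
with the zero section \cite{KS}.

\item[(F2)] The support of $\phi_hF$ is the set of $p\in h^{-1}(0)$ such that
$d_ph$ lies on $\CC(F)$ \cite{Ma}. The Euler function of $\phi_hF$ depends
linearly on $\CC(F)$, and a component $T^*_WM$ contributes zero at $p$ if
$d_ph\notin T^*_WM$ \cite{Sc}.

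\item[(F3)] Let $j$ be the inclusion of the complement of a hypersurface
$\{u=0\}$, and let $F$ be perverse on this complement, with $j_!F$ constructible.
Then $j_!F$ is perverse and
$\CC(j_!F)=\lim_{s\to0}\bigl(\CC(F)+s\,d\log u\bigr)$ \cite{Gi,BMM}.
\end{itemize}

\subsection{Definition}\label{twisted}
Let $Z$ be a projective algebraic set, let $L$ be a line bundle on $Z$, and let
$\hat Z\to Z$ be the associated principal $\C^*$-bundle. Denote by $\cK_\lambda$
the rank one local system on $\C^*$ with monodromy $\lambda$. A
{\em $\lambda$-twisted perverse sheaf} on $(Z,L)$ is a complex $\cQ$ on $\hat Z$
which, in local trivializations $U\times\C^*$, has the form
$\cQ_U\boxtimes\cK_\lambda$ with $\cQ_U$ perverse on $U$.

\smallskip
For a local holomorphic section $\sigma$ of $\hat Z$, the complex
$\cQ_\sigma:=\sigma^*\cQ$ is perverse. Its local isomorphism class does not
depend on $\sigma$. So $\cQ$ has a support and an Euler function $\chi_\cQ$ on
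$Z$, and we set $\chi(\cQ):=\int_Z\chi_\cQ\,d\chi$.

The inverse image by $U\times\C^*\to U$, shifted by one, identifies the perverse
sheaves on $U$ with a subcategory which is closed under subquotients (cf.
\cite[4.2.6]{BBD}). Hence the $\lambda$-twisted perverse sheaves form an abelian
category. Its objects have finite length, and $\chi$ is additive. A simple object
has an irreducible support $V\subset Z$ and is, up to shift, the intersection
complex of a local system $\cE$ defined over a dense open subset of $V$. It is
therefore the direct image of the intersection complex of $\cE$ over the
normalization of $V$, which is again $\lambda$-twisted and has the same Euler
characteristic.

\smallskip
Let $A$ be an abelian variety with Lie algebra $\fa$, so that
$T^*A=A\times\fa^*$. The next lemma is due to Weissauer \cite{We}. We include the
short argument.

\subsection{Lemma}\label{gauss}
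{\sl Let $W\subset A$ be an irreducible subvariety and let
$\gamma_W:T^*_WA\to\fa^*$ be the projection. There is an abelian subvariety
$B_W$, with Lie algebra $\fb_W$, such that the image of $\gamma_W$ is
$\fb_W^\perp$, the general fibre over this image is a finite union of cosets of
$B_W$, and $W$ is invariant under $B_W$.}

\begin{proof}
The image $G$ of the proper map $\gamma_W$ is an irreducible closed cone. Let
$\theta\in G$ be general, and consider a general point of a component of
$\gamma_W^{-1}(\theta)$. The tangent space to $T^*_WA$ there is a Lagrangian
subspace of $\fa\oplus\fa^*$ which projects onto $T_\theta G$. So it meets $\fa$
in $(T_\theta G)^\perp$. The component is thus a compact leaf of the linear
foliation with direction $(T_\theta G)^\perp$, that is, a coset of an abelian
subvariety. As $A$ has only countably many abelian subvarieties, $T_\theta G$
does not depend on the general point $\theta$. Hence $G$ is a linear subspace
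$\fb_W^\perp$. The general fibres of $\gamma_W$ are $B_W$-invariant, so the same
holds for $T^*_WA$ and for $W$.
\end{proof}

\subsection{Proposition}\label{positivity} (Strict positivity)
{\sl Let $Z$ be of abelian type, let $L$ or $L^{-1}$ be ample, and suppose that
$\lambda\in\C^*$ is not a root of unity. Then $\chi(\cQ)>0$ for every non-zero
$\lambda$-twisted perverse sheaf $\cQ$ on $(Z,L)$.}

\begin{proof}
By \S\ref{twisted} we may take $\cQ$ simple and replace $Z$ by the normalization
of its support. So we may assume that there is a finite morphism $a:Z\to A$ to an
abelian variety.

1) If $U\subset A$ is a small ball, then $\hat Z$ has a section $\sigma$ over
$a^{-1}(U)$, because $a$ is finite. The complex $a_*\cQ_\sigma$ is perverse on
$U$, and its Euler function is the restriction of the globally defined function
$a_*\chi_\cQ$. By (F1), the local characteristic cycles glue to a non-zero cycle
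$\sum n_W[T^*_WA]$ with all $n_W>0$. Moving the zero section to
$A\times\{\theta\}$, with $\theta\in\fa^*$ general, we get as in \cite{FK}
$$\chi(\cQ)=\sum n_W\deg\gamma_W\ \ge\ 0,$$
where $\deg\gamma_W=0$ if $\gamma_W$ is not surjective. Suppose from now on that
$\chi(\cQ)=0$. Then all the $B_W$ have positive dimension.

2) Let $B$, with Lie algebra $\fb$, be minimal for inclusion among the $B_W$, and
let $\theta\in\fb^\perp$ be general. If $\theta\in\fb_W^\perp$, then
$\fb^\perp\subset\fb_W^\perp$, whence $B_W=B$. By Lemma \ref{gauss}, the
characteristic cycle meets $A\times\{\theta\}$ in a non-empty finite union of
cosets of $B$, and only $B$-invariant components take part in this intersection.
Let $C$ be one of these cosets. The $1$-form $\theta$ comes from $A/B$. So, on a
small neighborhood of $C$ which meets none of the other cosets, $\theta$ has a
$B$-invariant primitive $h$ vanishing on $C$.

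Let $\cR$ be the complex of vanishing cycles of $\cQ$ for the lift of $h\circ a$
to $\hat Z$. It is $\lambda$-twisted, and
$a_*\cR_\sigma=\phi_h(a_*\cQ_\sigma)$. By (F2), this last perverse sheaf has
support exactly $C\cap U$. Its Euler function is $B$-invariant, again by (F2),
and hence constant on $C\cap U$. By (F1), applied on the manifold $C\cap U$, it
is a shifted local system. In particular $\cR$ is a non-zero $\lambda$-twisted
perverse sheaf on the projective set $a^{-1}(C)$.

3) Take a simple subobject of $\cR$. It is given by a non-zero local system
$\cE$ over a dense open subset of the normalization $\tilde C$ of its support.
Let $b:\tilde C\to C$ be the natural finite map. Finite direct images are exact
and faithful on perverse sheaves, and a perverse subsheaf of a shifted local
system on a manifold is a shifted local system. Therefore $b$ is surjective, and
the following holds for each small ball $D\subset C$. If $D^\circ\subset D$ is
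the complement of a suitable proper analytic subset, then $b$ is an unramified
covering over $D^\circ$, and the local system $b_*\cE_\sigma$ is {\em constant}
on $D^\circ$.

The stalk of $b_*\cE_\sigma$ is a direct sum of non-zero spaces indexed by the
sheets, and the monodromy permutes the summands as it permutes the sheets. So the
covering is trivial, and $\cE_\sigma$ is constant on each sheet. Each component
of $b^{-1}(D)$ is then finite and bimeromorphic over $D$, hence isomorphic to
$D$. It follows that $\tilde C$ is a projective manifold, of dimension
$\dim B>0$, and that $\cE$ extends to a local system, say of rank $r>0$, on the
whole $\C^*$-bundle over $\tilde C$.

The Chern class of this bundle is rationally non-zero, since $L^{\pm1}$ is ample
and $\tilde C\to Z$ is finite. By the Gysin sequence, a loop around the fibre has
finite order in the first homology group of the total space. But the monodromy of
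$\det\cE$ along this loop is $\lambda^r$, which has infinite order. This
contradiction proves the proposition.
\end{proof}

\subsection{The construction}\label{construction}
We treat two situations together.

\smallskip
\noindent{\em At the origin} ($e=1$). Here $X$ is a family of isolated
singularities, $M$ is the blow-up of $\C^m$ at $0$, and $H=\PP^{m-1}$ is its
exceptional divisor. We set $\kappa:=\kappa(X)$.

\smallskip
\noindent{\em At infinity} ($e=-1$). Here $X\subset\C^m\times\C$ is the graph of
a non-constant polynomial $f$ for which $0$ is a regular value, $n=m-1$ and
$X^\circ=X\setminus T$. We take $M=\PP^m\setminus\{0\}$, and $H=\PP^{m-1}$ is the
hyperplane at infinity. We set
$\kappa:=(-1)^n\bigl(\chi(f^{-1}(t))-\chi(f^{-1}(0))\bigr)$ for small $t\ne0$.

\smallskip
In both cases $M\setminus H=\C^m\setminus\{0\}$, and the map
$(y,u)\mapsto x=u^ey$ extends to a principal $\C^*$-bundle
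$$\hat M:=(\C^m\setminus\{0\})\times\C\longrightarrow M.$$
Over $H$ this is the tautological bundle $\C^m\setminus\{0\}\to\PP^{m-1}$. We
work near $H\times0$ in $M\times\C$. Let $Y$ be the closure of $X^\circ$ there,
and let $\hat X^\circ\subset\hat M\times\C$ be the inverse image of $X^\circ$.
Let $\cF_\lambda$ be the extension by zero of the shifted local system
$u^*\cK_\lambda[n+1]$ on $\hat X^\circ$, and define
$$\cD_\lambda:=\phi_t\,\cF_\lambda .$$

Let $S\subset\PP^{m-1}$ be the set of limits $\lim[x_i]$, taken over all
sequences of points $(x_i,t_i)\in X^\circ$ which carry conormal vectors
$\xi_i\cdot dx+dt$ to $X^\circ$ such that
\begin{equation}\label{failure}
t_i\to0,\qquad \|x_i\|^e\to0,\qquad \|x_i\|\,\|\xi_i\|\to0 .
\end{equation}

\subsection{Proposition}\label{defect}
{\sl For every $\lambda\in\C^*$, the complex $\cD_\lambda$ is a
$\lambda^{-e}$-twisted perverse sheaf on $(\PP^{m-1},{\mathcal O}(-1))$. Its
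support is $S$, and $\chi(\cD_\lambda)=\kappa$.}

\begin{proof}
The hyperplane $y_1=1$ of $\hat M$ is a section over a standard chart of $M$,
with coordinates $(y',u)$ in which $x=u^e(1,y')$. Let $F$ be the restriction of
$\cF_\lambda$ to this section. It is perverse by (F3). The group $\C^*$ acts by
$(y,u)\mapsto(cy,c^{-e}u)$, so $\cF_\lambda=F\boxtimes\cK_{\lambda^{-e}}$ and
$\cD_\lambda=\phi_tF\boxtimes\cK_{\lambda^{-e}}$ over this chart. The other
charts are similar. As $t$ is a submersion on $X^\circ$, the support of $\phi_tF$
lies in $H\times0$. This proves the first assertion.

By (F2) and (F3), a point $p\in H\times0$ is in this support if and only if the
covector $dt$ at $p$ is a limit of covectors $\xi\cdot dx+\tau\,dt+s\,d\log u$,
where $\xi\cdot dx+\tau\,dt$ is conormal to $X^\circ$ and $s\to0$. With
$\xi=(\xi_1,\xi')$, such a covector reads
$$\frac{e\,\xi\cdot x+s}{u}\,du+u^e\xi'\cdot dy'+\tau\,dt .$$
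Suppose that it tends to $dt$. Then $\tau\to1$, $u^e\xi'\to0$ and
$\xi\cdot x\to0$, and so $u^e\xi_1=\xi\cdot x-u^e\xi'\cdot y'\to0$. Since $\|x\|$
is comparable to $|u|^e$ near $p$, we obtain \eqref{failure} after dividing by
$\tau$. Conversely, given \eqref{failure}, take $s=-e\,\xi\cdot x$. Hence the
support is $S$.

The stalk of $\phi_tF$ at $p\in H\times0$ is, up to the shift $[n]$, the
cohomology of the Milnor fibre of $t$ on $(Y,p)$ relative to its intersection
with $H\times\C$, with coefficients in a local system of rank one. Its Euler
characteristic does not depend on this local system. So we may compute
$\chi(\cD_\lambda)$ for $\lambda=1$, where it is the Euler characteristic of
$$R\Gamma\bigl(H,\ \phi_t\,j_!\C_{X^\circ}[n+1]\bigr),\qquad
j:X^\circ\hookrightarrow Y.$$
At the origin, we push forward by the proper map $Y\to X$, which is an
isomorphism over $X^\circ$. The complex above becomes the stalk at $0$ of the
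vanishing cycles of $\C_{X^\circ}[n+1]$ extended by zero to $X$. This is
$R\Gamma(X_t,\{0\};\C)[n]$, whose Euler characteristic is $\kappa$. At infinity,
we push forward by the proper map $t$ on the closure of $X$ in $\PP^m\times\C$.
We get $(-1)^n$ times the jump of the compactly supported Euler characteristic of
the fibres of $f$. For complex algebraic sets this Euler characteristic equals
the ordinary one, so the result is again $\kappa$.
\end{proof}

Choosing $\lambda$ of infinite order, we conclude from Propositions
\ref{positivity} and \ref{defect}:
\begin{equation}\label{key}
\text{\sl if $S$ is of abelian type, then $\kappa\ge0$, with equality only if
$S=\emptyset$.}
\end{equation}

\subsection{Theorem}\label{main}
{\sl Let $X$ be a family of isolated singularities such that $Z(X)$ is of abelian
type. Then $\kappa(X)\ge0$, and the following are equivalent:
\begin{itemize}
\item[1)] $\kappa(X)=0$;
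\item[2)] the pair $(X^\circ,T)$ satisfies Verdier's condition $(w)$ near $0$;
\item[3)] the pair $(X^\circ,T)$ satisfies Whitney's conditions near $0$;
\item[4)] the map $(\|x\|^2,t)$ is a submersion on $X^\circ$ near $0$;
\item[5)] $X$ has link stability.
\end{itemize}}

\begin{proof}
We first check that $S\subset Z(X)$. The space $Y$ is the blow-up of $X$ along
$T$, and $E$ is its Cartier divisor $u=0$. If $E\to T$ is smooth at $p$, then $Y$
is smooth at $p$ and $(u,t)$ is part of a system of coordinates on it. Then
$\phi_tF$ vanishes at $p$, so $p\notin S$. Thus \eqref{key} applies. It gives
$\kappa(X)\ge0$, and it shows that 1) implies $S=\emptyset$.

Since $\PP^{m-1}$ is compact, $S=\emptyset$ means that there is a constant $K$
with $|\tau|\le K\|x\|\|\xi\|$ for all conormal vectors $\xi\cdot dx+\tau\,dt$ to
$X^\circ$ near $0$. This is condition $(w)$. So 1) implies 2).

The remaining implications are classical. For 2)$\Rightarrow$3) see \cite{Ve}.
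For 3)$\Rightarrow$4), note that at a critical point of $(\|x\|^2,t)$ there is a
conormal vector $\bar x\cdot dx+\tau\,dt$. Along a sequence of such points
tending to $0$, condition $(a)$ gives $\tau=o(\|x\|)$, and then condition $(b)$
fails. For 4)$\Rightarrow$5) one integrates a radial vector field
\cite[Lemma 2.7]{JT}. Finally, 5) makes $X_t$ contractible, for $\BB$ and for
every smaller ball, which gives 1).
\end{proof}

In particular, when $Z(X)$ is of abelian type, the hypothesis of link stability
in the bouquet theorem \cite[Theorem 2.10]{JT} can be replaced by $\chi(X_t)=1$.

\subsection{Theorem}\label{infinity}
{\sl Let $f=f_d+f_{d-1}+\cdots$ be a polynomial of degree $d\ge2$ on $\C^m$,
$m\ge 2$, written as a sum of homogeneous parts. Suppose that
$$Z_\infty:=\{\grad f_d=0,\ f_{d-1}=0\}\subset\PP^{m-1}$$
is of abelian type. For a regular value $c$ of $f$, the following are equivalent:
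\begin{itemize}
\item[1)] $\chi(f^{-1}(t))$ is constant for $t$ near $c$;
\item[2)] Malgrange's condition holds: there is no sequence with
$\|x_i\|\to\infty$, $f(x_i)\to c$ and $\|x_i\|\,\|\grad f(x_i)\|\to0$;
\item[3)] $f$ is a $C^\infty$ trivial fibration over a neighborhood of $c$.
\end{itemize}}

\begin{proof}
We may take $c=0$. The conormal space of the graph is spanned by $dt-df$, so 2)
says that $S=\emptyset$. Along a sequence as in 2), both $\grad f$ and
$$d\cdot f-\textstyle\sum_k x_k\,\partial f/\partial x_k=f_{d-1}+2f_{d-2}+\cdots$$
are bounded. Dividing by $\|x_i\|^{d-1}$ we see that $S\subset Z_\infty$. Hence
1)$\Rightarrow$2) follows from \eqref{key}. The implication 2)$\Rightarrow$3) is
standard (see \cite{P1}), and 3)$\Rightarrow$1) is clear.
\end{proof}

\section{The problems of L\^e--Ramanujam and Teissier}

\subsection{}
Let $X$ be a family of isolated singularities with $n\ge2$, and let $f$ be a
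function on $X$ which does not split. Then $X':=f^{-1}(0)$, with its reduced
structure, is a family of isolated singularities whose fibres have dimension
$n-1$.

\subsection{Theorem}\label{pairs}
{\sl Suppose that $f$ does not split and that $Z(X)$ and $Z(X')$ are of abelian
type. Then
\begin{itemize}
\item[1)] $X$ and $X'$ satisfy the five conditions of Theorem \ref{main}; in
particular they have link stability;
\item[2)] the family of pairs $(X_t,X'_t)$ is topologically trivial;
\item[3)] the germs $f_t$ have a common Milnor ball, and their Milnor fibrations
are diffeomorphic.
\end{itemize}}

\smallskip
The proof rests on the following identity, which needs no assumption on tangent
cones.

\subsection{Lemma}\label{sum}
{\sl If $f$ does not split, then $\kappa(X)+\kappa(X')=0$.}

\begin{proof}
The sphere $\partial\BB$ is transversal to $X_0$ and to $X'_0$. So there is
$\eta>0$ such that, for all small $t$, the restriction of $f_t$ to
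$X_t\cap\partial\BB$ is a submersion at the points where $|f_t|\le\eta$. Cut
$X_t$ into the three pieces
$$X'_t,\qquad\{0<|f_t|<\eta\},\qquad\{|f_t|\ge\eta\}.$$
By non-splitting and Ehresmann's theorem, the second piece is a bundle with
compact fibres over a punctured disc. Its compactly supported Euler
characteristic is therefore zero. The third piece is a compact manifold with
corners, which is independent of $t$ up to diffeomorphism, again by Ehresmann's
theorem. Hence $\chi(X_t)-\chi(X'_t)$ is constant for small $t$, including $t=0$.
It vanishes for $t=0$, because $X_0$ and $X'_0$ are cones. Since the dimensions
of $X_t$ and $X'_t$ differ by one, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{pairs}}
By Theorem \ref{main}, both $\kappa(X)$ and $\kappa(X')$ are non-negative. By
Lemma \ref{sum} they both vanish, and this proves 1). Consequently
$\{X\setminus X',\,X'\setminus T,\,T\}$ is a Whitney stratification, and 2)
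follows from the first isotopy lemma.

By 1), we may choose $\BB$ so that every sphere in $\BB$ with center $0$ is
transversal to $X_t$ and to $X'_t$, for all small $t$. Fix $t$ and a smaller ball
$\BB'$. Then $(f_t,\|x\|^2)$ is a submersion on the part of the closed shell
between $\BB'$ and $\BB$ where $|f_t|$ is small. So $\BB$ and $\BB'$ define
diffeomorphic Milnor fibrations of $f_t$. On the other hand, with $\eta$ as in
Lemma \ref{sum}, the map $(f,t)$ on $X\cap(\BB\times\C)$ is a differentiable
fibre bundle over the product of $\{0<|v|<\eta\}$ with a small disc. This proves
3). \qed

\subsection{Theorem}\label{teissier}
{\sl Let $f_t:(\C^m,0)\to(\C,0)$, $m\ge2$, be a holomorphic family of isolated
singularities with constant Milnor number. Let $P$ be the homogeneous part of
lowest degree of $f_0$, and suppose that $\{\grad P=0\}\subset\PP^{m-1}$ is of
abelian type. Then, for small $t$,
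\begin{itemize}
\item[1)] the family is Whitney equisingular and $\mu^*$-constant;
\item[2)] the $f_t$ have a common Milnor radius, and their links are isotopic as
contact submanifolds of the standard sphere;
\item[3)] if $f(x,t)$ has real coefficients, then the family of germs
$(\R^m,\R^m\cap f_t^{-1}(0))$, $t\in\R$, is topologically trivial.
\end{itemize}}

\begin{proof}
By conservation of the Milnor number, $f$ does not split on $X=\C^m\times\C$, and
$Z(X)=\emptyset$. By \cite[Theorem 1.1]{FP}, all the $f_t$ have the same
multiplicity. So the exceptional divisor for $X'$ is defined by the lowest
homogeneous part of $f_t$, and $Z(X')=\{\grad P=0\}$. Thus Theorem \ref{pairs}
applies. Whitney's conditions imply that $\mu^*$ is constant \cite{BS2}, which
proves 1). The sets $X'_t\cap\partial\BB$ are the links of the $f_t$, and they
form a smooth family of contact submanifolds of $\partial\BB$. This proves 2). At
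a real point, the conormal space of $X'$ is the complexification of the conormal
space of its real locus. So condition $(w)$ holds for the real locus, and 3)
follows from \cite{Ve}.
\end{proof}

The hypothesis holds in every dimension if the projectivized tangent cone has
isolated singularities. For $m=3$ it says that no multiple component of
$\{P=0\}$ is rational. For $m=4$ and $P$ reduced, it says that the surface
$\{P=0\}$ is not singular along a rational curve.

\subsection{Examples}\label{examples}
Let $m=3$ and $P=Q^k$, where $Q$ defines a smooth plane curve. If $\deg Q\ge3$,
then every $\mu$-constant deformation of every isolated singularity with this
tangent cone is Whitney equisingular. The bound on the degree is sharp.

a) For $\deg Q=1$ there is the Brian\c con--Speder family
$z^5+ty^6z+xy^7+x^{15}$ \cite{BS1}.

b) For $\deg Q=2$, let $Q=xz-y^2$ and
$$f_t=Q^5+tQx^{11}+x^{13}y+z^{28}.$$
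With $p:=5Q^4+tx^{11}$, the critical points of $f_t$ are given by
$$pz+11tQx^{10}+13x^{12}y=0,\qquad 2py=x^{13},\qquad px+28z^{27}=0 .$$
Suppose that an analytic arc of solutions through the origin is not contained in
$T$. If $x\equiv0$, then $z\equiv0$ and $y\equiv0$. So none of $x,y,z$ vanishes
identically, and eliminating $p$ gives
\begin{align}
x^{14}&=-56\,yz^{27},\tag{i}\\
Q\,(x^2+22ty)&=-27x^2y^2,\tag{ii}\\
10\,Q^4y&=x^{11}(x^2-2ty).\tag{iii}
\end{align}
Let $a,b,c,q,\tau$ be the orders of $x,y,z,Q,t$ along the arc, where
$\tau=\infty$ is allowed.

If $\tau+b<2a$, then (ii) gives $q=2a+b-\tau>2b$, so that $a+c=2b$, and (iii)
gives $4q=11a+\tau$. Hence $b=(3a+5\tau)/4$ and $c=(a+5\tau)/2$.

If $\tau+b\ge2a$, then (ii) gives $q\le2b$, so that $c\ge q-a$, and (iii) gives
$4q+b\ge13a$. Either $\tau+b>2a$ and $q=2b$, or $\tau+b=2a$ and $b<2a$. Both
alternatives yield $q>11a/4$, so $c>7a/4$.

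In all cases $b+27c>14a$, which contradicts (i). So $f$ does not split, and the
family is $\mu$-constant.

Now put $x=y=t^5v$ and $z=t^5v+t^9w/v$, so that $Q=t^{14}w$. The equations
$p=f_t=0$ become
$$5w^4+v^{11}=0,\qquad \tfrac45wv^{11}+v^{14}+O(t^{70})=0 .$$
For $t=0$ they have the simple solution $v=-4^4/5^5$, $w=-\frac54v^3$, which
extends to small $t$. Along the resulting arc, $\partial f/\partial t=Qx^{11}$
has order $69$, whereas $\|(x,y,z)\|\,\|\grad f_t\|$ has order $70$. So $(w)$
fails, and hence Whitney's conditions fail too \cite{T2}.

c) The hypothesis of Theorem \ref{infinity} cannot be dropped either. The
polynomial $x-3x^5y^2+2x^7y^3+yz$ of P\u aunescu and Zaharia \cite{PZ} is a
coordinate of $\C^3$, but Malgrange's condition fails at the value $0$ along the
curve $y=x^{-2}$, $z=0$. Here $Z_\infty$ is a pair of lines.

\subsection{Remark}\label{open}
In dimension at most one, being of abelian type is the same as containing no
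rational curve. In higher dimension it is a stronger condition, and we have not
proved Theorem \ref{teissier} under the mere absence of rational curves. Nor do
we decide whether the contact type of the link, or the real topological type, is
constant in those $\mu$-constant families which are not Whitney equisingular.

\begin{thebibliography}{BMM}

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, {\em Faisceaux
pervers}, Ast\'erisque 100 (1982).

\bibitem[BMM]{BMM} J. Brian\c con, Ph. Maisonobe, M. Merle, {\em Localisation de
syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom},
Invent. Math. 117 (1994).

\bibitem[BS1]{BS1} J. Brian\c con, J.-P. Speder, {\em La trivialit\'e topologique
n'implique pas les conditions de Whitney}, C. R. Acad. Sci. Paris 280 (1975).

\bibitem[BS2]{BS2} J. Brian\c con, J.-P. Speder, {\em Les conditions de Whitney
impliquent $\mu^*$ constant}, Ann. Inst. Fourier 26 (1976).

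\bibitem[FP]{FP} J. Fern\'andez de Bobadilla, T. Pe\l ka, {\em Symplectic
monodromy at radius zero and equimultiplicity of $\mu$-constant families}, Ann.
of Math. 200 (2024); arXiv:2204.07007.

\bibitem[FK]{FK} J. Franecki, M. Kapranov, {\em The Gauss map and a noncompact
Riemann--Roch formula for constructible sheaves on semiabelian varieties}, Duke
Math. J. 104 (2000).

\bibitem[Gi]{Gi} V. Ginsburg, {\em Characteristic varieties and vanishing
cycles}, Invent. Math. 84 (1986).

\bibitem[HL]{HL} H\`a H. V., L\^e D. T., {\em Sur la topologie des polyn\^omes
complexes}, Acta Math. Vietnam. 9 (1984).

\bibitem[JT]{JT} G. Jiang, M. Tib\u ar, {\em Splitting of singularities},
arXiv:math/0010035.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, {\em Sheaves on manifolds}, Springer,
1990.

\bibitem[LR]{LR} L\^e D. T., C. P. Ramanujam, {\em The invariance of Milnor's
number implies the invariance of the topological type}, Amer. J. Math. 98 (1976).

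\bibitem[LT]{LT} L\^e D. T., B. Teissier, {\em Cycles \'evanescents, sections
planes et conditions de Whitney II}, Proc. Sympos. Pure Math. 40, Part 2 (1983).

\bibitem[Ma]{Ma} D. Massey, {\em A little microlocal Morse theory}, Math. Ann.
321 (2001).

\bibitem[OA]{OA} OpenAI, {\em Topological triviality of $\mu$-constant families
of surface singularities}, preprint (2026), github.com/openai/math.

\bibitem[P1]{P1} A. Parusi\'nski, {\em On the bifurcation set of complex
polynomial with isolated singularities at infinity}, Compositio Math. 97 (1995).

\bibitem[P2]{P2} A. Parusi\'nski, {\em A note on singularities at infinity of
complex polynomials}, Banach Center Publ. 39 (1997).

\bibitem[PZ]{PZ} L. P\u aunescu, A. Zaharia, {\em On the \L ojasiewicz exponent
at infinity for polynomial functions}, Kodai Math. J. 20 (1997).

\bibitem[PT]{PT} C. Pl\'enat, D. Trotman, {\em On the multiplicities of families
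of complex hypersurface-germs}, arXiv:1202.5177.

\bibitem[Sc]{Sc} J. Sch\"urmann, {\em A general intersection formula for
Lagrangian cycles}, Compositio Math. 140 (2004).

\bibitem[ST]{ST} D. Siersma, M. Tib\u ar, {\em Singularities at infinity and
their vanishing cycles}, Duke Math. J. 80 (1995).

\bibitem[T1]{T1} B. Teissier, {\em Cycles \'evanescents, sections planes et
conditions de Whitney}, Ast\'erisque 7--8 (1973).

\bibitem[T2]{T2} B. Teissier, {\em Vari\'et\'es polaires II}, Lecture Notes in
Math. 961 (1982).

\bibitem[Ve]{Ve} J.-L. Verdier, {\em Stratifications de Whitney et th\'eor\`eme
de Bertini--Sard}, Invent. Math. 36 (1976).

\bibitem[We]{We} R. Weissauer, {\em On subvarieties of abelian varieties with
degenerate Gauss mapping}, preprint (2011).

\end{thebibliography}
\end{document}
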